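\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{ass}{Assumption}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\sign}{sign}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lv}{\underline{v}}
\newcommand{\uv}{\bar{v}}

\begin{document}

\title{Robust inference for predictive regressions\\ under arbitrary volatility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ibragimov, Kim and Skrobotov showed that a volatility-corrected Cauchy statistic is asymptotically standard normal in a predictive regression with one predictor, no intercept and persistent volatility. We prove that, with an exponential kernel, this holds for every adapted predictor and every predictable volatility process bounded away from zero and infinity. No other kernel has this property. We then construct an equally robust test that allows an intercept, several predictors and control variables, and that matches the local power of the OLS Wald test for weakly dependent stationary data. Finally, we determine the cost of an unknown intercept. With a nearly integrated predictor, every robust test with exact asymptotic size has trivial power against alternatives of order $1/T$, while any slower rate is attainable.
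\end{abstract}

\section{Introduction}

Tests of return predictability must cope with two features of financial data. First, the predictors are persistent, endogenous and sometimes heavy-tailed, which invalidates the usual $t$-test (see Stambaugh, 1999). Second, the volatility of returns changes over time and responds to past returns. Neither feature is easy to model, so it is useful to know how much of the modelling a test can do without.

Ibragimov, Kim and Skrobotov (2024), hereafter IKS, build on So and Shin (1999), Hansen (1995) and Choi, Jacewitz and Park (2016). They use the sign of the predictor as an instrument and divide each return by a one-sided kernel estimate of its volatility. Their main theorem gives a standard normal null limit and consistency for a single predictor without an intercept. It requires the volatility path to converge to a process with finitely many jumps. It also requires four conditional moments, and rate conditions on the predictor and on the largest error.

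In this paper, we improve that theorem in three ways. First, we show that the convergence of the volatility path can be dropped if and only if the kernel is exponential. For every kernel, we remove the conditions on the jumps, the predictor and the largest error, and we need only $p>2$ moments. Second, we obtain a chi-square test for any subvector of coefficients. It needs no model for the volatility or the tested predictors, and only a mild growth condition on the remaining regressors. Third, we ask whether an unknown intercept can be allowed with no loss in the rate of the test. We prove that this is impossible for tests with exact asymptotic size, that the loss can be made to grow arbitrarily slowly, and that a conservative test avoids it.

Several other approaches address parts of the problem. The IVX method (see Kostakis, Magdalinos and Stamatogiannis, 2015) allows an intercept and several predictors. It has been extended to heteroskedastic errors by Demetrescu et al.\ (2023), to all autoregressive roots by Magdalinos and Petrova (2025), and to heavy-tailed fractional predictors by Kasparis (2026). These papers, like Breitung and Demetrescu (2015), posit a time series model for the predictor. Khamaru et al.\ (2021) and Ying, Khamaru and Zhang (2023) obtain normal limits from predictable weights for general adapted regressors, but with a constant conditional error variance. Sign tests (Campbell and Dufour, 1995) allow any volatility, but concern the conditional median rather than the mean.

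The closest subsequent work is Ibragimov, Kim and Skrobotov (2025). Their tests avoid kernel estimation by assuming that volatility is asymptotically exogenous. They handle an intercept by differencing and several predictors mainly by a Bonferroni correction, and they leave open inference on a subset of coefficients given the others. Section 4 provides such inference, with no exogeneity condition.

Some of our tools come from other fields. The telescoping of the logarithm of an exponential average appears, as an upper bound, in the analysis of adaptive gradient methods by D\'efossez et al.\ (2022). Exponential averages also underlie volatility target indices, whose limits are studied by Liu and Gauthier (2025, 2026). Our instrument applies the steering argument of Blackwell (1956), and we use the power enhancement device of Fan, Liao and Yao (2015).

Section 2 sets out the model and the theorem of IKS. Sections 3, 4 and 5 contain the three results in turn, and Section 6 concludes. Appendix A collects auxiliary lemmas, and Appendix B proves the main results.

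\section{Predictive Regressions}

\subsection{The Model and the Testing Problem}

All processes are adapted to a filtration $(\F_t)$, and $E_t$ denotes expectation given $\F_t$. We test $\beta=0$ in
\begin{equation}\label{model}
y_t=\alpha'w_{t-1}+\beta'x_{t-1}+u_t,\qquad u_t=v_t\varepsilon_t,\qquad t=1,\dots,T.
\end{equation}
Here $x_t\in\R^k$ holds the predictors and $w_t$ holds the controls, both of fixed dimension. An intercept corresponds to $w_t=1$.

\begin{ass}\label{a-mds}
(a) $v_t$ is $\F_{t-1}$-measurable and $0<\lv\le v_t\le\uv<\infty$, (b) $E_{t-1}\varepsilon_t=0$ and $E_{t-1}\varepsilon_t^2=1$, and (c) $E_{t-1}|\varepsilon_t|^p\le C_p$ for some $p>2$.
\end{ass}

The constants $\lv,\uv,p,C_p$ are fixed, and no test below uses $\lv$, $\uv$ or $C_p$. The processes, the filtration and the coefficients may all change with $T$. A limit that holds under Assumption \ref{a-mds} therefore holds uniformly over all models with the given constants. Unless stated otherwise, nothing is assumed about $(x_t)$ beyond adaptedness.

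We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the Frobenius norm, and set $\sign(0)=1$. The letters $c$ and $C$ denote positive constants that may change from line to line.

\subsection{The Volatility-Corrected Cauchy Statistic}

Let $k=1$ and $\alpha=0$, and let $\hat u_t$ be the OLS residuals from the regression of $y_t$ on $x_{t-1}$. Take a kernel $K$ that vanishes on $(-\infty,0)$, and a bandwidth $h$. For notational simplicity, $n=hT$ is an integer. For a sequence $(a_s)$ and $t>n$, put
\[
\K_t(a)=\frac1{N_t}\sum_{s=1}^{t-1}K\Big(\frac{t-1-s}{n}\Big)a_s,\qquad
N_t=\sum_{s=1}^{t-1}K\Big(\frac{t-1-s}{n}\Big).
\]
Let $\hat\sigma_t^2=\K_t(\hat u^2)$ for $t>n$, and $\hat\sigma_t=\hat\sigma_{n+1}$ for $t\le n$. The statistic of IKS is
\[
\tau(\hat\sigma)=\frac1{\sqrt T}\sum_{t=1}^T\sign(x_{t-1})\frac{y_t}{\hat\sigma_t}.
\]
Their Theorem 3.3 states that $\tau(\hat\sigma)\to_d\N(0,1)$ if $\beta=0$, and that $|\tau(\hat\sigma)|\to_p\infty$ if $\beta\ne0$ and $T^{-1/2}\sum_t|x_t|\to_p\infty$. Its hypotheses include Assumption \ref{a-mds} with $p=4$ and the following.
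\begin{itemize}
\item The path $r\mapsto v_{[Tr]}$ converges weakly in $\mathbf D[0,1]$, and the limit has finitely many jumps.
\item For some $a<1/8$, $\max_t|\varepsilon_t|=O_p(T^a)$, and $\sum_tc_tx_{t-1}u_t=O_p(T^a(\sum_tx_{t-1}^2)^{1/2})$ for all nonrandom $c_t\in[0,1]$.
\item $K$ is Lipschitz on $\R$ with support $[0,1]$, and $h$ obeys conditions that imply $h\to0$ and $h\sqrt T\to\infty$.
\end{itemize}

\section{Robust Inference without Persistent Volatility}

We allow a larger class of kernels and bandwidths.

\begin{ass}\label{a-kernel}
(a) $K$ is nonnegative and of bounded variation, with $\int_0^\infty K=1$ and $\int_0^1K>0$, and (b) $h\to0$ and $hT^{1-2/p}\to\infty$.
\end{ass}

The first step is a bound on the error in the residuals that holds for all predictors.

\begin{lem}\label{l-ols}
Under Assumption \ref{a-mds}, $Q=\sum_{t=1}^T(\hat u_t-u_t)^2=O_p(T^{2/p})$. The same is true when the model and the OLS regression include an intercept.
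\end{lem}

This is a finite-moment counterpart of a logarithmic bound of Chen et al.\ (2026), who also show that no such bound exists for two unrestricted regressors. The next result replaces $\hat\sigma_t^2$ by the smoothed conditional variance $\bar\sigma_t^2=\K_t(v^2)$, which need not be close to $v_t^2$.

\begin{prop}\label{p-approx}
Under Assumptions \ref{a-mds} and \ref{a-kernel}, $\max_{n<t\le T}|\hat\sigma_t-\bar\sigma_t|\to_p0$ and
\[
\tau(\hat\sigma)=\frac{\beta}{\sqrt T}\sum_{t=1}^T\frac{|x_{t-1}|}{\hat\sigma_t}
+\frac1{\sqrt T}\sum_{t=n+1}^T\sign(x_{t-1})\frac{u_t}{\bar\sigma_t}+o_p(1).
\]
\end{prop}

The second term is a martingale with total conditional variance
\[
V_T=\frac1T\sum_{t=n+1}^T\frac{v_t^2}{\bar\sigma_t^2}.
\]
For a standard normal limit it is enough that the ratios $v_t^2/\bar\sigma_t^2$ equal one on average. With an exponential kernel, $v_t^2/\bar\sigma_t^2-1$ is nearly proportional to the increment of $\log\bar\sigma_t^2$. The sum then telescopes along every volatility path.

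\begin{thm}\label{t-main}
Let Assumptions \ref{a-mds} and \ref{a-kernel} hold. Suppose that either (i) $K(s)=\lambda e^{-\lambda s}$ on $[0,\infty)$ for some $\lambda>0$, or (ii) $r\mapsto v_{[Tr]}$ converges weakly in $\mathbf D[0,1]$.

(a) If $\beta=0$, then $\tau(\hat\sigma)\to_d\N(0,1)$.

(b) For any $\beta$,\footnote{The corresponding display in IKS has $\lv$ in the denominator. A lower bound requires $\uv$. Their consistency statement is unaffected.}
\[
|\tau(\hat\sigma)|\ge\frac{1+o_p(1)}{\uv}\,\frac{|\beta|}{\sqrt T}\sum_{t=1}^T|x_{t-1}|+O_p(1).
\]
\end{thm}

Case (ii) contains the theorem of IKS. Case (i) imposes no persistence, stationarity, mixing or exogeneity on the volatility. The next result shows that the choice of kernel in case (i) is forced.

\begin{thm}\label{t-converse}
Let Assumption \ref{a-kernel} hold, let $\beta=0$, and let $(\varepsilon_t)$ satisfy Assumption \ref{a-mds} (b)--(c). Fix $0<\lv<\uv$.

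(a) If $K$ is not almost everywhere equal to an exponential density, there are nonrandom $v_t\in[\lv,\uv]$ for which $\tau(\hat\sigma)\to_d\N(0,V)$ with $V\ne1$.

(b) If $K$ has support in $[0,1]$ and Lipschitz constant $\bar K$ on $\R$, one can arrange that $V\ge\uv/\{4(1+\bar K)\lv\}$.
\end{thm}

\begin{remark}
IKS regard persistence of volatility as the cost of working with low frequency data. By part (b), some such restriction is needed for each of their kernels, since otherwise the limiting null rejection probability can be arbitrarily close to one. By Theorem \ref{t-main}, a change of kernel removes this cost.
\end{remark}

\section{An Extension to Intercepts and Multiple Predictors}

In the full model \eqref{model}, a predictable instrument $z_t\in\R^k$ has to meet two further requirements. The matrix $\sum_tz_tz_t'u_t^2$ must be nearly proportional to the identity, and the instrument must be nearly orthogonal to the controls. We keep a running record of each discrepancy and correct the instrument when a record becomes too large.

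\subsection{A Balanced Instrument}

Let $X$ and $Z$ have rows $x_{t-1}'$ and $z_t'$, and let a subscript $1{:}t$ select the first $t$ rows. Let $H_t$ be the $t\times t$ projection matrix of the regression on $w_0,\dots,w_{t-1}$, and put $M=I-H_T$. We measure the irregularity of the controls by the cumulative leverage
\[
\ell_t(w)=\sum_{s\le t}\gamma_s,\qquad \gamma_s=(H_s)_{ss},
\]
and define $\ell_t(w,x)$ in the same way from all the regressors. If $S_t=\sum_{s\le t}w_{s-1}w_{s-1}'$ is nonsingular at $t=t_0$, then $\gamma_t=1-\det S_{t-1}/\det S_t$ for $t>t_0$. Hence
\begin{equation}\label{logdet}
\ell_T(w)\le t_0+\log(\det S_T/\det S_{t_0}).
\end{equation}
This is $O_p(\log T)$ for regressors that have a nondegenerate start and grow at most polynomially. The following lemma is a version of the estimates of Lai and Wei (1982).

\begin{lem}\label{l-lev}
Let Assumption \ref{a-mds} (a)--(b) hold, and let $f_t$ be the last coordinate of $H_tu_{1:t}$. For any nonrandom $\bar\ell>0$,
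\[
E\big[|H_Tu|^2\,1\{\ell_T(w)\le\bar\ell\}\big]\le\uv^2\bar\ell,\qquad
E\sum_{t=1}^Tf_t^2\,1\{\ell_t(w)\le\bar\ell\}\le4\uv^2\bar\ell .
\]
\end{lem}

The construction takes as inputs an integer $n$, numbers $m>0$ and $L\ge1$, adapted residuals $e_t$, and a predictable target $\psi_t\in\R^k$ with $1/L\le|\psi_t|\le L$ for $t>n$. The target is the instrument one would like to use, such as a vector of signs. The two records are
\[
A_t=\sum_{j\le t}\Big(z_jz_j'-\frac{|z_j|^2}{k}I_k\Big)e_j^2,\qquad \Pi_t=\|H_tZ_{1:t}\|^2 .
\]
Set $z_t=0$ for $t\le n$ and $s_{n+1}^2=n^{-1}\sum_{t\le n}e_t^2$. For $t=n+1,\dots,T$, proceed as follows.
\begin{enumerate}
\item \emph{Direction.} If $\|A_{t-1}\|\le T/\log T$, put $g_t=\psi_t$. Otherwise, let $g_t$ be an eigenvector of length $|\psi_t|$ for the smallest eigenvalue of $A_{t-1}$.
\item \emph{Sign.} Put $z_t=\sqrt k\,g_t/s_t$ if this gives $\Pi_t\le m$. Otherwise, take whichever of $\pm\sqrt k\,g_t/s_t$ gives the smaller $\Pi_t$.
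\item \emph{Scale.} Put $s_{t+1}^2=(1-1/n)s_t^2+|\psi_t|^2e_t^2/n$.
\end{enumerate}
Ties are broken by a fixed measurable rule, and $z_t=0$ if $s_t=0$. Then $z_t$ is $\F_{t-1}$-measurable. The statistic is
\[
\tau_B=T^{-1/2}Z'My .
\]

The next assumption lets the volatility bounds vary with $T$ and requires no moment beyond the second.

\begin{ass}\label{a-gen}
(a) Assumption \ref{a-mds} (a)--(b) holds with nonrandom bounds $\lv,\uv$ that may depend on $T$, and $E_{t-1}[\varepsilon_t^21\{\varepsilon_t^2>b\}]\le\omega(b)$ for a fixed function with $\omega(b)\to0$ as $b\to\infty$.

(b) With $\Lambda=L^2\uv/\lv$, we have $\Lambda^2\log T=o(n)$ and $n\log(2\Lambda)=o(T)$.

(c) $L^4\sum_{t\le T}(e_t-u_t)^2=o_p(n\lv^2)$.

(d) $\{m+L^4\ell_T(w)/\lv^2\}\,|H_Tu|^2=o_p(T)$.
\end{ass}

\begin{thm}\label{t-gen}
Under Assumption \ref{a-gen}, $\tau_B-T^{-1/2}Z'MX\beta\to_d\N(0,I_k)$.
\end{thm}

\begin{remark}
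Take $w_t=1$, $\beta=0$, $L=1$ and $e_t=y_t-t^{-1}\sum_{s\le t}y_s$. Then $\sum_t(e_t-u_t)^2=O_p(\uv^2\log T)$ and $|H_Tu|^2=O_p(\uv^2)$. Conditions (b)--(d) hold if $(\uv/\lv)^2\log T=o(n)$, $n=o(T/\log T)$ and $m\uv^2=o(T)$. With suitable tuning, the ratio $\uv/\lv$ may thus grow at any rate $o(\sqrt T/\log T)$.
\end{remark}

\subsection{Size and Power of a Default Test}

We now fix the inputs. Let $n=[T^{2/3}]$, $L=T^{1/40}$ and $m=T/\log^3T$. If $w_t=1$, we also allow any larger $m=o(T)$.

Let $e_t$ be the last OLS residual in the regression of $y_s$ on $(w_{s-1},x_{s-1})$ over $s\le t$, provided that $\ell_t(w,x)\le\log^2T$. Otherwise, use the regression on $w_{s-1}$ alone.

For the target, use the first $n$ observations to compute the OLS coefficient $\hat\Gamma$ of $x_{t-1}$ on $w_{t-1}$ and the OLS residuals $\check u_t$ of \eqref{model}, with generalized inverses if needed. Put $\hat x_t=x_t-\hat\Gamma'w_t$ and $\hat\Omega=n^{-1}\sum_{t\le n}\hat x_{t-1}\hat x_{t-1}'\check u_t^2$, replaced by $I_k$ if singular. Let $\psi_t$ be a point of $\{\psi:1/L\le|\psi|\le L\}$ nearest to $\hat\Omega^{-1/2}\hat x_{t-1}$.

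\begin{cor}\label{c-default}
Let Assumption \ref{a-mds} hold and $\ell_T(w)=O_p(\log T)$. If $\beta=0$, the default statistic satisfies $\tau_B\to_d\N(0,I_k)$, and so $|\tau_B|^2\to_d\chi^2_k$, for every adapted $(x_t)$. If $\ell_T(w,x)=O_p(\log T)$, the conclusion of Theorem \ref{t-gen} holds for every $\beta$.
\end{cor}

The controls may include other persistent and endogenous predictors, so this is a test on an arbitrary subvector. To describe its power, we consider stationary regressors and the nearly integrated predictor
\begin{equation}\label{ltu}
x_t=(1-\bar c/T)x_{t-1}+\eta_t,\qquad x_0=0 .
\end{equation}
Here $\bar c$ is fixed, and the $\eta_t$ have a fixed law with mean zero and variance one. Each $\eta_t$ is independent of $\F_{t-1}$ but may be correlated with $\varepsilon_t$. Let $J$ be the Ornstein--Uhlenbeck limit of $T^{-1/2}x_{[Tr]}$.

\begin{prop}\label{p-power}
Let Assumption \ref{a-mds} hold, and use the default inputs.

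(a) Suppose that $\chi_t=(w_{t-1}',x_{t-1}',u_t)'$ is strictly stationary with a law free of $T$, and that the regressors have a nonsingular second moment matrix. Suppose that every polynomial in $\chi_t$ of degree at most six has finite variance and absolutely summable autocovariances. Let $\tilde x_t$ be the population residual of $x_t$ on $w_t$, $\Sigma=E\tilde x_t\tilde x_t'$ and $\Omega=E\tilde x_{t-1}\tilde x_{t-1}'u_t^2$. If $\beta=b/\sqrt T$, then
\[
\tau_B\to_d\N(\Omega^{-1/2}\Sigma b,\,I_k).
\]

(b) Suppose that $k=1$, $w_t=1$ and \eqref{ltu} holds. Then
\[
\frac{Z'MX}{\sqrt m\,T}\to_d\Xi=\sign(J_1)\Big(J_1-\int_0^1J_r\,dr\Big)-\int_0^1\sqrt r\,\sign(J_r)\,dJ_r ,
\]
and $P(\Xi=0)=0$. Hence $|\tau_B|\to_p\infty$ whenever $|\beta|\sqrt{mT}\to\infty$.
\end{prop}

\begin{remark}
The noncentrality $b'\Sigma\Omega^{-1}\Sigma b$ in part (a) is that of the heteroskedasticity-robust OLS Wald test. IKS note that their test loses the factor $E|x_t|/(Ex_t^2)^{1/2}$ under homoskedasticity, and view this as a trade-off between efficiency and robustness. Under the conditions of part (a), the loss is avoidable.
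\end{remark}

\begin{remark}
A power enhancement gives consistency with several persistent regressors. Let $\Delta$ be the fall in the residual sum of squares when $x_{t-1}$ is added to the regression, and reject also when $\ell_T(w,x)\le\log^2T$ and $\Delta>\log^3T$. The difference between $\Delta^{1/2}$ and $|MX\beta|$ is at most the norm of the projection of $u$ on all the regressors. By Lemma \ref{l-lev} applied to $(w,x)$, the asymptotic size is unchanged, and the test is consistent if $\ell_T(w,x)=O_p(\log T)$ and $|MX\beta|^2/\log^3T\to_p\infty$.
\end{remark}

\section{The Cost of an Unknown Intercept}

Let $k=1$ and $w_t=1$. Write $\bar y_t$, $\bar u_t$ and $\bar x_t$ for the averages of $y_s$, $u_s$ and $x_{s-1}$ over $s\le t$. The counterpart of the signal in Theorem \ref{t-main} (b) is
\[
D_T=\frac{|\beta|}{\sqrt T}\sum_{t=1}^T|x_{t-1}-\bar x_T| .
\]
One would like a statistic that is asymptotically standard normal under $\beta=0$, whatever the intercept, and that diverges whenever $D_T\to_p\infty$. Under \eqref{ltu} this means the rate $T$, whereas Proposition \ref{p-power} gives $\sqrt{mT}=o(T)$. We show that no such statistic exists. One volatility break, triggered by past data, is enough to rule it out.

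A test is a measurable function $\phi_T$ of $(y_t,x_t)_{t\le T}$ with values in $[0,1]$, and $\pi_0\in(0,1)$ is the nominal level.

\begin{thm}\label{t-imp}
Let \eqref{ltu} hold, with $(\varepsilon_t,\eta_t)$ i.i.d.\ standard bivariate normal with correlation $\varrho\in(-1,1)$. Suppose that $E\phi_T\to\pi_0$ under every null model of the form
\[
\beta=0,\qquad \alpha=a/\sqrt T,\qquad v_t=1+(\kappa-1)\,1\{t>[rT]\}\,1_{\mathcal E_T},
\]
where $a\in\R$, $\kappa\ge1$ and $r\in[0,1]$ are fixed and the event $\mathcal E_T$ depends on the first $[rT]$ observations. Then, for every $b\in\R$, $E\phi_T\to\pi_0$ under the alternative $\alpha=0$, $\beta=b/T$, $v_t=1$.
\end{thm}

By a diagonal argument, the power also tends to $\pi_0$ along $\beta=b_T/T$ for some $b_T\to\infty$, although $D_T\to_p\infty$ there. The test may depend on $\bar c$ and $\varrho$. The theorem does use the absence of a known bound on $\kappa$, and the dependence of the break on the data.

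The obstruction disappears after an arbitrarily small concession. Define
\[
G(y)=\frac1{\sqrt T}\Big\{\Big|\sum_{t=1}^T\sign(x_{t-1}-\bar x_t)(y_t-\bar y_t)\Big|+\sum_{t=1}^T|\bar y_t-\bar y_T|\Big\}.
\]

\begin{thm}\label{t-attain}
Let Assumption \ref{a-mds} hold, with any intercept and any adapted predictor.

(a) For any positive $\delta_T\to0$, let $\tau^+=\tau_B+\delta_T\sign(\tau_B)G(y)$, where $\tau_B$ is the default statistic. Then $\tau^+\to_d\N(0,1)$ if $\beta=0$, and $|\tau^+|\ge\delta_TD_T+o_p(1)$ for any $\beta$.

(b) Compute $\hat\sigma_t$ from the OLS regression with an intercept, using an exponential kernel and a bandwidth as in Assumption \ref{a-kernel}. Reject when $G(y)>(25/\pi_0)\max_t\hat\sigma_t$. The rejection probability is at most $\pi_0+o(1)$ if $\beta=0$, and tends to one whenever $D_T\to_p\infty$.
\end{thm}

\begin{remark}
Consider three properties of a test that is valid under Assumption \ref{a-mds}: exact asymptotic size, an unknown intercept, and consistency whenever the signal diverges. Theorems \ref{t-main} and \ref{t-attain} show that any two can be had together. Theorem \ref{t-imp} shows that all three cannot. The constant in part (b) is not optimized and is not meant for practical use.
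\end{remark}

\section{Conclusion}

Standard normal inference in a predictive regression does not require a model for the predictor or for the volatility. Exponential weights, and only those, stabilize the variance of the Cauchy statistic along every bounded volatility path. Balancing the instrument extends this robustness to intercepts, controls and multiple predictors. An unknown intercept forces every robust test with exact size to give up a diverging factor in its rate, and that factor can diverge arbitrarily slowly. All our results are asymptotic. We have not run simulations, and the choice of $n$, $m$ and $L$ in finite samples remains to be studied.

\appendix

\section{Useful Lemmas}

Besides textbook facts, we use the following published results.
\begin{itemize}
\item[(R1)] If a martingale starts at zero, has increments bounded by $B$ and has total conditional variance at most $W$, its final value $Y$ satisfies $P(|Y|\ge\epsilon)\le2\{eW/(\epsilon B)\}^{\epsilon/B}$ (Freedman, 1975, Theorem 1.6).
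\item[(R2)] If a martingale difference array satisfies the conditional Lindeberg condition and its total conditional variance tends in probability to a constant $V$, its sum tends to $\N(0,V)$ (Hall and Heyde, 1980, Corollary 3.1).
\item[(R3)] If a martingale difference array satisfies $E\max_tY_t^2=O(1)$, $\max_t|Y_t|\to_p0$ and $\sum_tY_t^2\to_p1$, then $\sum_tY_t\to_d\N(0,1)$ (McLeish, 1974, Theorem 2.3).
\item[(R4)] If $Y_1,Y_2$ are i.i.d.\ with a density and $|Y_1-Y_2|=_dY_1$, then $Y_1$ is exponential (Puri and Rubin, 1970).
\item[(R5)] If $E(\sum_{i<s\le j}\zeta_s)^2\le C(j-i)$ for all $i<j$, then $E\max_{t\le T}(\sum_{s\le t}\zeta_s)^2\le CT(\log_22T)^2$ (Serfling, 1970).
\item[(R6)] Let $Y_T$ be adapted and let $W_T$ be a martingale with $EW_T(1)^2=O(1)$. If $(Y_T,W_T)\to_d(Y,W)$ in the Skorohod topology, then $\int Y_T(r-)\,dW_T\to_d\int Y(r-)\,dW$ jointly (Kurtz and Protter, 1991, Theorem 2.2).
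\end{itemize}

Since $K$ has bounded variation, $|N_t/n-\int_0^{(t-1)/n}K|\le C/n$. For large $n$ and all $t>n$ we thus have $cn\le N_t\le Cn$, and the weights in $\K_t$ are at most $C/n$.

\begin{lem}\label{l-lln}
Let Assumptions \ref{a-mds} and \ref{a-kernel} (b) hold. Let $k_{ts}\in[0,C/n]$, $1\le s,t\le T$, be nonrandom with $\sum_sk_{ts}\le1$. Then $\max_t|\sum_sk_{ts}(u_s^2-v_s^2)|\to_p0$.
\end{lem}

\begin{proof}
Choose $b$ with $b/T^{2/p}\to\infty$ and $n/b\to\infty$, and let $\zeta_s=\min(u_s^2,b)$. With $\delta=\min(1,p/2-1)$,
\[
P(\max_su_s^2>b)\le CTb^{-p/2}\to0,\quad
|v_s^2-E_{s-1}\zeta_s|\le Cb^{1-p/2}\to0,\quad
E_{s-1}\zeta_s^2\le Cb^{1-\delta}.
\]
Apply (R1) with $B=Cb/n$ and $W=Cb^{1-\delta}/n$. For each $t$ and $\epsilon>0$,
\[
P\Big(\Big|\sum_sk_{ts}(\zeta_s-E_{s-1}\zeta_s)\Big|\ge\epsilon\Big)\le2\big(C\epsilon^{-1}b^{-\delta}\big)^{c\epsilon n/b}=o(1/T).
\]
A union bound over $t$ gives the result.
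\end{proof}

\begin{lem}\label{l-exp}
Let $K(s)=\lambda e^{-\lambda s}$. For all large $n$, every sequence $v_s\in[\lv,\uv]$ and every $t>n$,
\[
\Big|\sum_{s=n+1}^t\frac{v_s^2}{\bar\sigma_s^2}-t\Big|\le C\Big(n+\frac tn\Big),
\]
where $C$ depends only on $\lambda$, $\lv$ and $\uv$.
\end{lem}

\begin{proof}
Let $\rho=e^{-\lambda/n}$ and $U_s=\sum_{j<s}\rho^{s-1-j}v_j^2$. For $s>n$ we have $cn\le U_s\le Cn$ and $U_{s+1}=\rho U_s+v_s^2$. Hence
\[
\log(U_{s+1}/U_s)=v_s^2/U_s-(1-\rho)+O(n^{-2}).
\]
The left side sums to $\log(U_{t+1}/U_{n+1})=O(1)$. Dividing by $1-\rho\sim\lambda/n$ gives
\[
\sum_{s=n+1}^t\frac{v_s^2}{(1-\rho)U_s}=t+O(n+t/n).
\]
Since $\bar\sigma_s^2=(1-\rho)U_s/(1-\rho^{s-1})$, the $s$th term differs from $v_s^2/\bar\sigma_s^2$ by $O(\rho^{s-1})$. These differences sum to $O(n)$.
\end{proof}

\begin{lem}\label{l-proj}
Let $a\in\R^{t-1}$, and let $b=H_t(a',0)'$ have last coordinate $b_t$. Then $|b|^2+b_t^2\le|H_{t-1}a|^2$.
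\end{lem}

\begin{proof}
The vector $b_-=b_{1:t-1}$ lies in the range of $H_{t-1}$, and $|b|^2=b_-'a$. Therefore
\[
|b|^2+b_t^2=2b_-'a-|b_-|^2=|H_{t-1}a|^2-|H_{t-1}a-b_-|^2 .\qedhere
\]
\end{proof}

\section{Proofs of the Main Results}

\begin{proof}[Proof of Lemma \ref{l-ols}]
For a predictable sequence $(c_t)$, let
\[
R_t=\frac{\sum_{s\le t}c_su_s}{(\sum_{s\le t}c_s^2)^{1/2}},\qquad a_t=\frac{c_t}{(\sum_{s\le t}c_s^2)^{1/2}},
\]
with $0/0=0$. Then $R_t=(1-a_t^2)^{1/2}R_{t-1}+a_tu_t$, where $a_t\in[-1,1]$ is predictable. The inequality $|b+d|^p\le|b|^p+p|b|^{p-2}bd+C(|b|^{p-2}d^2+|d|^p)$ gives
\[
E_{t-1}|R_t|^p\le|R_{t-1}|^p+a_t^2\big(C|R_{t-1}|^{p-2}+C-|R_{t-1}|^p\big).
\]
The expression in parentheses is bounded above by a constant, so $E|R_T|^p\le CT$. Without an intercept, $Q=R_T^2$ for $c_t=x_{t-1}$.

With an intercept, take $c_1=0$ and $c_t=(1-1/t)(x_{t-1}-\bar x_{t-1})$, in the notation of Section 5. The updating formulas for sample covariances give
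\[
\sum_t(x_{t-1}-\bar x_T)u_t=\sum_{t\ge2}c_t(u_t-\bar u_{t-1}),\qquad \sum_t(x_{t-1}-\bar x_T)^2\ge\sum_tc_t^2 .
\]
By the Cauchy--Schwarz inequality, $Q\le T\bar u_T^2+2R_T^2+2\sum_t\bar u_t^2$. This is $O_p(T^{2/p})$, because $E\bar u_t^2\le\uv^2/t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p-approx}]
Let $\tilde\sigma_t^2=\K_t(u^2)$ and $\xi_t=\sign(x_{t-1})u_t$. Lemma \ref{l-lln} gives $\max_{t>n}|\tilde\sigma_t^2-\bar\sigma_t^2|\to_p0$. Minkowski's inequality and Lemma \ref{l-ols} give $\max_{t>n}(\hat\sigma_t-\tilde\sigma_t)^2\le CQ/n\to_p0$. Since $\bar\sigma_t\in[\lv,\uv]$, the first claim follows.

For the second claim, the initial terms contribute $T^{-1/2}\sum_{t\le n}\xi_t/\hat\sigma_{n+1}=O_p(\sqrt h)$. Next, $d_t=1/\tilde\sigma_t-1/\bar\sigma_t$ is predictable, and $P(\max_{t>n}|d_t|>\epsilon_T)\to0$ for some $\epsilon_T\to0$. The variance of $T^{-1/2}\sum_{t>n}\xi_td_t1\{|d_t|\le\epsilon_T\}$ is at most $\uv^2\epsilon_T^2$. It remains to show that
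\begin{equation}\label{nonadapted}
\frac1{\sqrt T}\sum_{t>n}\xi_tf_t\to_p0,\qquad
f_t=\frac1{\hat\sigma_t}-\frac1{\tilde\sigma_t}=\frac{\K_t(u^2-\hat u^2)}{\hat\sigma_t\tilde\sigma_t(\hat\sigma_t+\tilde\sigma_t)} .
\end{equation}
The sequence $(f_t)$ is not predictable, so we use its slow variation instead.

Let $I_j=\{t\le T:jn<t\le(j+1)n\}$ for $j\ge0$. For $j\ge1$, let $\|f\|_j$ be the maximum of $|f_t|$ on $I_j$ plus the total variation of $f$ on $I_j$. This norm is submultiplicative. Let $\theta_l$ be the supremum plus the total variation of $K$ on $[l-1,l+1]$. Then $\sum_{l\ge0}\theta_l<\infty$, because $K$ is integrable and of bounded variation.

For $s\in I_i$ and $t\in I_j$, the argument $(t-1-s)/n$ lies in $[j-i-1,j-i+1]$. Also $\|1/N\|_j\le C/n$, as $N_t$ is monotone. Thus, for any sequence $a$,
\begin{equation}\label{bv}
\|\K(a)\|_j\le\frac Cn\sum_{i=0}^j\theta_{j-i}\sum_{s\in I_i}|a_s| .
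\end{equation}
By Lemma \ref{l-lln} and $Q=o_p(n)$, we have $\max_in^{-1}\sum_{s\in I_i}(u_s^2+\hat u_s^2)=O_p(1)$. So \eqref{bv} gives $\max_j(\|\hat\sigma^2\|_j+\|\tilde\sigma^2\|_j)=O_p(1)$. The reciprocal of the last denominator in \eqref{nonadapted} is a Lipschitz function of $(\hat\sigma_t^2,\tilde\sigma_t^2)$ on $[\lv^2/2,\infty)^2$, so its norms are also $O_p(1)$ uniformly in $j$.

Let $Q_i=\sum_{s\in I_i}(\hat u_s-u_s)^2$. By the Cauchy--Schwarz inequality, $n^{-1}\sum_{s\in I_i}|u_s^2-\hat u_s^2|\le O_p(1)(Q_i/n)^{1/2}$ uniformly in $i$. By \eqref{bv} and Young's convolution inequality,
\[
\sum_{j\ge1}\|f\|_j^2\le O_p(1)\sum_{j\ge1}\Big(\sum_{i\le j}\theta_{j-i}(Q_i/n)^{1/2}\Big)^2\le O_p(1)\,Q/n=o_p(1).
\]
Let $Y_j$ be the largest absolute partial sum of $(\xi_t)_{t\in I_j}$. Doob's inequality gives $\sum_jEY_j^2\le4\uv^2T$. Summation by parts gives $|\sum_{t\in I_j}\xi_tf_t|\le Y_j\|f\|_j$. Now \eqref{nonadapted} follows from the Cauchy--Schwarz inequality.
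\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
The martingale in Proposition \ref{p-approx} satisfies the Lindeberg condition, since $\bar\sigma_t\ge\lv$ and $p>2$. Also $\max_t\hat\sigma_t\le\uv+o_p(1)$. By (R2), both parts follow once $V_T\to_p1$. In case (i), Lemma \ref{l-exp} gives $|V_T-1|\le C(h+1/n)$.

In case (ii), $V_T$ is a function of the volatility path. By Skorohod's representation, it suffices to treat nonrandom paths converging to some $\sigma\in\mathbf D[0,1]$. Let $r\in(0,1)$ be a continuity point of $\sigma$. Then $v_s\to\sigma(r)$ uniformly over $|s/T-r|\le\sqrt h$, and these $s$ carry weight $1-o(1)$ in $\K_{[Tr]}$. Hence $v_{[Tr]}^2/\bar\sigma_{[Tr]}^2\to1$. This holds for all but countably many $r$, and bounded convergence gives $V_T\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-converse}]
Let $v_t^2=f(t/n)$, where $f:\R\to[\lv^2,\uv^2]$ is continuous and periodic. Put $(K*f)(s)=\int_0^\infty K(y)f(s-y)\,dy$. The functions $y\mapsto K([ny]/n)$ converge to $K$ in $L^1$, so $\bar\sigma_t^2-(K*f)(t/n)\to0$ uniformly over $t\ge\sqrt{nT}$. Hence $V_T$ tends to the average $V(f)$ of $f/(K*f)$ over one period. By Proposition \ref{p-approx} and (R2), $\tau(\hat\sigma)\to_d\N(0,V(f))$.

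(a) Let $\varphi$ be the characteristic function of the density $K$. For $\vartheta\ne0$ and small $\epsilon$, take $f(s)=\frac12(\lv^2+\uv^2)(1+\epsilon\cos\vartheta s)$. Convolution with $K$ replaces $\cos\vartheta s$ by $\mathrm{Re}\{\overline{\varphi(\vartheta)}e^{i\vartheta s}\}$. Expanding the ratio in $\epsilon$ gives
\[
V(f)=1+\tfrac12\epsilon^2\big\{|\varphi(\vartheta)|^2-\mathrm{Re}\,\varphi(\vartheta)\big\}+O(\epsilon^3).
\]
Suppose that $V(f)=1$ for all such $f$, so that $|\varphi|^2=\mathrm{Re}\,\varphi$. If $Y_1,Y_2$ are independent with density $K$, then $Y_1-Y_2$ has the law of $Y_1$ times an independent symmetric sign. Thus $|Y_1-Y_2|=_dY_1$, and $K$ is exponential by (R4).

(b) Let $\kappa=\uv/\lv$. Take $f$ with period $2$, equal to $\lv^2$ on $[1/\kappa,2]$ and to $\uv^2$ on the middle half of $[0,1/\kappa]$. Since $K(y)\le\bar Ky$, for $s\in[0,1/\kappa]$ we have
\[
(K*f)(s)\le\lv^2+\uv^2\int_0^{1/\kappa}\bar Ky\,dy\le(1+\bar K)\lv^2 .
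\]
Therefore $V(f)\ge\frac12\cdot\frac1{2\kappa}\cdot\frac{\kappa^2}{1+\bar K}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l-lev}]
Let $Q_t=|H_tu_{1:t}|^2$, and let $b_t$ be the last coordinate of $H_t(u_{1:t-1}',0)'$. Then $b_t$ is predictable and square integrable, and $f_t=b_t+\gamma_tu_t$. By Lemma \ref{l-proj},
\[
Q_t\le Q_{t-1}-b_t^2+2b_tu_t+\gamma_tu_t^2 .
\]
Let $t^*$ be the last $t\le T$ with $\ell_t(w)\le\bar\ell$. The event $\{t\le t^*\}$ belongs to $\F_{t-1}$. Summing over $t\le t^*$ and taking expectations gives $E[Q_{t^*}+\sum_{t\le t^*}b_t^2]\le\uv^2\bar\ell$. Both bounds follow, since $f_t^2\le2b_t^2+2\gamma_tu_t^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-gen}]
The quantity in the theorem equals $T^{-1/2}Z'u-T^{-1/2}Z'H_Tu$. Steps 1--3 treat the first term and Step 4 the second. Put $|\psi_t|=1$ for $t\le n$ and $\nu=\lv/L$, so that $\nu\le|\psi_t|v_t\le\Lambda\nu$. Define $\tilde s_t$ like $s_t$, with $u_t$ in place of $e_t$.

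\emph{Step 1: a lower bound on the scale.} The quantities $s_t^2$ and $\tilde s_t^2$ are averages with the same weights. All weights are at most $1/n$, and the latest $n$ are at least $1/(4n)$. Fix $b_0$ with $\omega(b_0)\le1/2$, so that $E_{t-1}\min(\varepsilon_t^2,b_0)\ge1/2$. By the Azuma--Hoeffding inequality, with probability at least $1-Te^{-cn}\to1$, every $n$ consecutive values of $\varepsilon_t^2$ sum to at least $n/4$. On this event $\tilde s_t\ge\nu/4$ for $n<t\le T+1$. Minkowski's inequality and condition (c) give
\[
\max_t(s_t-\tilde s_t)^2\le n^{-1}L^2\sum_t(e_t-u_t)^2=o_p(\nu^2).
\]
Consequently,
\begin{equation}\label{scale}
\max_t|s_t/\tilde s_t-1|\to_p0,\qquad \max_t|z_t|^2=O_p(L^4/\lv^2).
\end{equation}

\emph{Step 2: the total variance.} Sums now run over $n<t\le T$. Let $r_t=|\psi_t|^2v_t^2/\tilde s_t^2$ and $F(q)=(n-1)\log\{1+q/(n-1)\}$. The recursion reads $\tilde s_{t+1}^2/\tilde s_t^2=(1-1/n)\{1+r_t\varepsilon_t^2/(n-1)\}$. Taking logarithms and summing,
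\begin{equation}\label{tele}
\sum_tF(r_t\varepsilon_t^2)=(T-n)F(1)+(n-1)\log\frac{\tilde s_{T+1}^2}{\tilde s_{n+1}^2}=T+o_p(T).
\end{equation}
The last equality uses Step 1, the bound $E\tilde s_t^2\le\Lambda^2\nu^2$ and $n\log(2\Lambda)=o(T)$.

Let $r_t^\circ=r_t$ if $r_t\le16\Lambda^2$ and $\sum_{n<j<t}r_j\le2T$, and let $r_t^\circ=0$ otherwise. This sequence is predictable. For large $T$, $\sum_tr_t^\circ\le3T$ and $\sum_t(r_t^\circ)^2\le48\Lambda^2T$. Note that $0\le q-F(q)\le\min(q,q^2/n)$. Splitting according to whether $\varepsilon_t^2\le b$, we obtain for any $b>0$
\begin{align*}
E\Big|\sum_tr_t^\circ(\varepsilon_t^2-1)\Big|&\le(48b\Lambda^2T)^{1/2}+6T\omega(b),\\
E\sum_t\{r_t^\circ\varepsilon_t^2-F(r_t^\circ\varepsilon_t^2)\}&\le48b\Lambda^2T/n+3T\omega(b),\\
E\max_tr_t^\circ\varepsilon_t^2&\le16b\Lambda^2+3T\omega(b).
\end{align*}
Since $\Lambda^2=o(n)$ and $b$ is arbitrary, all three left sides are $o(T)$. As $F$ is increasing, \eqref{tele} now yields $\sum_tr_t^\circ\le T+o_p(T)$. On the event of Step 1, all $r_t$ are at most $16\Lambda^2$, so $r^\circ\ne r$ would force $\sum_tr_t^\circ>2T$. Hence $r^\circ=r$ with probability tending to one. Since $|z_t|^2u_t^2=kr_t\varepsilon_t^2\tilde s_t^2/s_t^2$, these bounds with \eqref{scale} and \eqref{tele} give
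\begin{equation}\label{trace}
\sum_t|z_t|^2u_t^2=kT+o_p(T),\qquad \max_t|z_t|^2u_t^2=o_p(T).
\end{equation}

\emph{Step 3: the covariance matrix.} By \eqref{scale} and condition (c), $\sum_t|z_t|^2(e_t-u_t)^2=o_p(n)$. Thus \eqref{trace} also holds for $q_t=|z_t|^2e_t^2$, and $\sum_tz_tz_t'(e_t^2-u_t^2)=o_p(T)$. The matrix $A_{t-1}$ has trace zero, so its smallest eigenvalue is nonpositive. In both cases of the direction rule, therefore,
\[
\mathrm{tr}\{A_{t-1}(A_t-A_{t-1})\}=e_t^2z_t'A_{t-1}z_t\le q_tT/\log T .
\]
Moreover $\|A_t-A_{t-1}\|\le q_t$. Summing the increments of $\|A_t\|^2$,
\[
\|A_T\|^2\le\Big(\frac{2T}{\log T}+\max_tq_t\Big)\sum_tq_t=o_p(T^2).
\]
It follows that $T^{-1}\sum_tz_tz_t'u_t^2\to_pI_k$. For a unit vector $a$, let
\[
Y_t=T^{-1/2}a'z_tu_t\,1\{r_t^\circ=r_t,\ 2s_t\ge\tilde s_t\}.
\]
The indicators are predictable, and all equal one with probability tending to one. Also $Y_t^2\le4kr_t^\circ\varepsilon_t^2/T$, so $E\sum_tY_t^2\le12k$. By (R3) and the Cram\'er--Wold device, $T^{-1/2}Z'u\to_d\N(0,I_k)$.

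\emph{Step 4: the controls.} Average $\Pi_t$ over the two signs of $z_t$. The cross term cancels, and Lemma \ref{l-proj}, applied to each column, bounds the average by $\Pi_{t-1}+\gamma_t|z_t|^2$. The sign rule thus ensures that $\Pi_t\le\max(m,\Pi_{t-1}+\gamma_t|z_t|^2)$. Hence $\Pi_T\le m+\ell_T(w)\max_t|z_t|^2$. By \eqref{scale} and condition (d), $|Z'H_Tu|^2\le\Pi_T|H_Tu|^2=o_p(T)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-default}]
Conditions (a) and (b) of Assumption \ref{a-gen} hold, since $p>2$ and $\Lambda=O(T^{1/20})$. If $\beta=0$, then $u_t-e_t$ is the fitted value $f_t$ of Lemma \ref{l-lev}, for the regressors $(w,x)$ while $\ell_t(w,x)\le\log^2T$ and for $w$ afterwards. Hence $\sum_t(e_t-u_t)^2=O_p(\log^2T)$, which gives (c). If $\ell_T(w,x)=O_p(\log T)$, the first regression is used throughout with probability tending to one, and the same bound holds for any $\beta$. Finally, $|H_Tu|^2=O_p(\log T)$ by Lemma \ref{l-lev}, and $|H_Tu|^2=T\bar u_T^2=O_p(1)$ if $w_t=1$. This gives (d).
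\end{proof}

\begin{proof}[Proof of Proposition \ref{p-power}]
In both cases the Gram matrix of the regressors grows polynomially. At a large fixed $t_0$, its determinant is bounded away from zero with probability close to one. So $\ell_T(w,x)=O_p(\log T)$ by \eqref{logdet}, and $\sum_t(e_t-u_t)^2=O_p(\log^2T)$. By Corollary \ref{c-default}, it remains to study $Z'MX$.

(a) Let $\psi_t^*=\Omega^{-1/2}\tilde x_{t-1}$, so that $E\psi_t^*w_{t-1}'=0$ and $E\psi_t^*\psi_t^{*\prime}u_t^2=I_k$. The orders below are uniform in $t$. By (R5), centered partial sums of any polynomial in $\chi_t$ of degree at most six are $O_p(\sqrt T\log T)$. By summation by parts, its centered averages with weights $n^{-1}(1-1/n)^j$ are $O_p(\sqrt T\log T/n)=o_p(1/L)$.

The estimators $\hat\Gamma$ and $\hat\Omega$ are smooth functions of sample moments of degree at most four, and so are $\sqrt n$-consistent. Moving a vector $q$ into $\{1/L\le|\psi|\le L\}$ changes it by at most $(1+|q|^2)/L$. Thus $|\psi_t-\psi_t^*|\le O_p(1/L)(1+|\chi_t|^2)$, and
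\[
(|\psi_t|e_t-|\psi_t^*|u_t)^2\le2L^2(e_t-u_t)^2+O_p(L^{-2})(1+|\chi_t|^2)^2u_t^2 .
\]
Minkowski's inequality and $E|\psi_t^*|^2u_t^2=k$ now give
\[
s_t^2=k+(1-1/n)^{t-n-1}(s_{n+1}^2-k)+O_p(1/L),\qquad s_{n+1}^2\to_pEu_t^2>0 .
\]
Let $z_t^\circ=\sqrt k\,\psi_t/s_t$ for $t>n$, and $z_t^\circ=0$ for $t\le n$. For $t>n$,
\[
|z_t^\circ-\psi_t^*|\le O_p(1)\{1/L+(1-1/n)^{t-n}\}(1+|\chi_t|^2).
\]
Since $n\le T/L^2$ and $\max_t|z_t^\circ|=O_p(L)$, we obtain
\begin{equation}\label{close}
\sum_{t\le T}|z_t^\circ-\psi_t^*|^2+\sum_{t\le T}|z_t^\circ e_t-\psi_t^*u_t|^2=O_p(T/L^2).
\end{equation}
For $t>n$, the records computed from $(\psi^*,u)$ satisfy $\|A_t\|=O_p(\sqrt T\log T)$ and
\[
\Pi_t\le\Big\|\sum_{s\le t}w_{s-1}\psi_s^{*\prime}\Big\|^2\Big/\lambda_{\min}(S_n)=O_p(T\log^2T/n).
\]
By \eqref{close}, the records computed from $(z^\circ,e)$ are $O_p(T/L)$ and $O_p(T/L^2)$, respectively. With probability tending to one they stay below their thresholds, and then $z_t=z_t^\circ$ for all $t$ by induction. Now \eqref{close} and the law of large numbers give $T^{-1}Z'MX\to_p\Omega^{-1/2}\Sigma$.

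(b) Here $A_t=0$ and $\Pi_t=B_t^2/t$, where $B_t=\sum_{s\le t}z_s$ is predictable. By \eqref{scale}, $z^*=\max_t|z_t|=O_p(L^2)$. On the event $z^*\le\sqrt m$, the sign rule gives $|B_t|\le\sqrt{mt}$ by induction. We claim that, for each $r\in(0,1]$,
\begin{equation}\label{barrier}
B_{[Tr]}/\sqrt{mT}-\sqrt r\,\sign(x_{[Tr]-1})\to_p0 .
\end{equation}
Let $I=\{t:(r-\delta)T<t\le rT\}$. The process $J$ is continuous, and $J_r\ne0$ almost surely. So for small $\delta$ and large $T$, with probability close to one, $x_{t-1}$ keeps one sign on $I$ and $|x_{t-1}|\ge\delta\sqrt T$ there. Suppose that the sign is positive, the other case being symmetric.

Since $\hat\Gamma=O_p(\sqrt n)$, we have $\psi_t>0$ on $I$. Truncation to $[1/L,L]$ does not increase a ratio that exceeds one, so $\max_{j>n}|\psi_j|/\min_{t\in I}\psi_t=O_p(1)$. The recursion for $s_t$ then gives
\[
\sum_{t\in I}z_t^{-2}=\sum_{t\in I}s_t^2/\psi_t^2\le nL^2s_{n+1}^2+O_p(1)\sum_{j\le T}e_j^2=O_p(T).
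\]
By Jensen's inequality, $\sum_{t\in I}|z_t|\ge(\#I)^{3/2}(\sum_{t\in I}z_t^{-2})^{-1/2}$. As $m=o(T)$, this exceeds $2\sqrt{mT}$ with probability tending to one. Hence some $z_t$ with $t\in I$ is negative. That requires $B_{t-1}+|z_t|>\sqrt{mt}$, and so $B_t\ge\sqrt{mt}-2z^*$. After the last such $t$, the sequence $B$ increases on $I$. Thus
\[
\sqrt{m(r-\delta)T}-2z^*\le B_{[Tr]}\le\sqrt{mrT},
\]
and \eqref{barrier} follows on letting $\delta\to0$.

Summation by parts gives
\[
Z'MX=B_T(x_{T-1}-\bar x_T)-\sum_{t=1}^{T-1}B_t\Big(\eta_t-\frac{\bar c}{T}x_{t-1}\Big).
\]
We may truncate $B_t/\sqrt{mT}$ to $[-1,1]$, as this changes nothing with probability tending to one. In the sum, replace it by $(t/T)^{1/2}\varsigma_\epsilon(x_{t-1}/\sqrt T)$, where $\varsigma_\epsilon(x)=x/\max(|x|,\epsilon)$. By \eqref{barrier} and bounded convergence, the time average of the mean squared replacement error vanishes as $T\to\infty$ and then $\epsilon\to0$. So does the resulting change in $Z'MX/(\sqrt m\,T)$, by orthogonality for the terms in $\eta_t$ and by the Cauchy--Schwarz inequality for the others. For fixed $\epsilon$, (R6) and the continuous mapping theorem apply. Letting $\epsilon\to0$ gives the limit $\Xi$.

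The law of $J$ is equivalent to Wiener measure, so we may take $J$ to be a Brownian motion when proving that $\Xi\ne0$. By Tanaka's formula, $\int\sign(J)\,dJ$ is a functional of $|J|$. Thus $\Xi+\sign(J_1)\int_0^1J_r\,dr$ is a functional of $|J|$. Given $|J|$, the excursions of $J$ have independent symmetric signs. Conditionally, then, $\Xi$ is a constant plus $\sum_{j\ge1}\iota_ja_j$, where the $\iota_j$ are independent symmetric signs and the $a_j>0$ are the areas of the infinitely many completed excursions. By Sperner's theorem, any atom of this sum has mass at most $2^{-N}\binom N{[N/2]}$ for every $N$. Hence there are no atoms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-imp}]
Observing $(y_t,x_t)$ is equivalent to observing $(y_t,\eta_t)$. For a sequence $\mu=(\mu_t)$ that is predictable from the data, let $P^\mu$ be the law under which $y_t=\mu_t/\sqrt T+\varepsilon_t$. We write $P^a$ if $\mu_t=a$ for all $t$. The Kullback--Leibler divergence of $P^\mu$ from $P^{\mu'}$ is
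\begin{equation}\label{kl}
\frac1{2T(1-\varrho^2)}\sum_{t=1}^TE^\mu(\mu_t-\mu_t')^2 .
\end{equation}
If $|\mu_t-\mu_t'|\le C$, iterated conditioning gives $E^{\mu'}(dP^\mu/dP^{\mu'})^2\le\exp\{C^2/(1-\varrho^2)\}$. Laws with uniformly bounded drifts are therefore mutually contiguous.

\emph{Step 1: conditional rejection probabilities do not depend on the intercept.} Fix the first $[rT]$ observations, and integrate $\phi_T$ over the remaining ones, generated with $y_t=a/\sqrt T+\kappa\varepsilon_t$. Call the result $U_r^{a,\kappa}$, and put $U_r^a=U_r^{a,1}$. The rejection probability in the null model with event $\mathcal E_T$ is
\[
E^a\phi_T+E^a\big[1_{\mathcal E_T}(U_r^{a,\kappa}-U_r^a)\big].
\]
Take $\mathcal E_T$ to be, in turn, the empty set, $\{U_r^{a,\kappa}>U_r^a\}$ and its complement. The hypothesis gives $E^a|U_r^{a,\kappa}-U_r^a|\to0$. Pinsker's inequality, applied to the remaining observations, gives
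\[
|U_r^{a,\kappa}-U_r^{0,\kappa}|\le\frac{|a|}{2\kappa\sqrt{1-\varrho^2}} .
\]
Combine these facts for $a$ and for $0$, use contiguity, and let $T\to\infty$ and then $\kappa\to\infty$. For all fixed $a$ and $r$, and every uniformly bounded $\mu$,
\begin{equation}\label{free}
E^\mu|U_r^a-U_r^0|\to0 .
\end{equation}

\emph{Step 2: piecewise constant drifts.} Fix $N$, and put $r_j=j/N$. Suppose that on each block $[r_jT]<t\le[r_{j+1}T]$ the drift $\mu_t$ equals a variable $a_j$, which is determined by the first $[r_jT]$ observations and takes values in a fixed finite set. For each $a$ in that set, the tower property gives
\[
E^\mu\big[1\{a_j=a\}U^a_{r_{j+1}}\big]=E^\mu\big[1\{a_j=a\}U^a_{r_j}\big].
\]
Summing over $a$ and using \eqref{free}, we get $E^\mu U^0_{r_{j+1}}=E^\mu U^0_{r_j}+o(1)$. Since $U_1^0=\phi_T$ and $U_0^0=E^0\phi_T$, it follows that $E^\mu\phi_T\to\pi_0$.

\emph{Step 3: the alternative.} Its drift is $\mu_t^*=bx_{t-1}/\sqrt T$. The law of $x$ is the same under every $P^\mu$, with $E(x_t-x_s)^2\le C|t-s|$ and $Ex_t^4\le CT^2$. Let $a_j$ be $bx_{[r_jT]}/\sqrt T$ rounded to a finite grid. For large $N$ and a sufficiently wide and fine grid, $\limsup_TT^{-1}\sum_tE(\mu_t^*-\mu_t)^2$ is as small as we wish. By \eqref{kl} and Pinsker's inequality, so is $\limsup_T|E^{\mu^*}\phi_T-E^\mu\phi_T|$. Step 2 completes the proof.
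\end{proof}

\begin{proof}[Proof of Theorem \ref{t-attain}]
Given $x$, the map $G$ is a seminorm that vanishes on constant sequences. At the sequence $(x_{t-1})$ it equals
\[
T^{-1/2}\sum_t\big(|x_{t-1}-\bar x_t|+|\bar x_t-\bar x_T|\big)\ge T^{-1/2}\sum_t|x_{t-1}-\bar x_T| .
\]
Hence $G(y)\ge D_T-G(u)$, and $G(y)=G(u)$ if $\beta=0$. Furthermore,
\begin{equation}\label{gu}
\sqrt T\,G(u)\le\Big|\sum_t\sign(x_{t-1}-\bar x_t)u_t\Big|+2\sum_t|\bar u_t|+T|\bar u_T| .
\end{equation}
The signs are predictable and $E|\bar u_t|\le\uv/\sqrt t$, so $EG(u)\le6\uv$. Since $|\tau^+|=|\tau_B|+\delta_TG(y)$, part (a) follows from Corollary \ref{c-default}.

For part (b), put $\sigma_t^*=\lv$ for $t\le n$ and $\sigma_t^*=\max_{n<s\le t}\bar\sigma_s$ for $t>n$. This sequence is predictable and nondecreasing. The first claim of Proposition \ref{p-approx} used the residuals only through Lemma \ref{l-ols}. Therefore $\max_t\hat\sigma_t/\sigma_T^*\to_p1$ for any $\beta$. As $\sigma_T^*\le\uv$, the power statement follows.

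For predictable signs $\iota_s$, summation by parts gives
\[
\Big|\sum_{s\le t}\iota_su_s\Big|\le2\sigma_t^*\max_{j\le t}\Big|\sum_{s\le j}\iota_su_s/\sigma_s^*\Big| .
\]
By Doob's inequality and Lemma \ref{l-exp},
\[
E\Big[\Big|\sum_{s\le t}\iota_su_s\Big|\Big/\sigma_T^*\Big]\le4\big\{t+C\min(t,n)+Ct/n\big\}^{1/2}.
\]
Insert this in \eqref{gu}. Since $\sum_{t\le T}t^{-1}\{\min(t,n)+t/n\}^{1/2}=o(\sqrt T)$, we obtain $E[G(u)/\sigma_T^*]\le24+o(1)$. Markov's inequality gives the bound on the size.
\end{proof}

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Blackwell, D. (1956), `An analog of the minimax theorem for vector payoffs', \emph{Pacific Journal of Mathematics} \textbf{6}, 1--8.

Breitung, J. and Demetrescu, M. (2015), `Instrumental variable and variable addition based inference in predictive regressions', \emph{Journal of Econometrics} \textbf{187}, 358--375.

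Campbell, B. and Dufour, J.-M. (1995), `Exact nonparametric orthogonality and random walk tests', \emph{Review of Economics and Statistics} \textbf{77}, 1--16.

Chen, F., Qian, J., Rakhlin, A. and Zhivotovskiy, N. (2026), `Self-normalized martingales and uniform regret bounds for linear regression', arXiv:2605.01628.

Choi, Y., Jacewitz, S. and Park, J. Y. (2016), `A reexamination of stock return predictability', \emph{Journal of Econometrics} \textbf{192}, 168--189.

D\'efossez, A., Bottou, L., Bach, F. and Usunier, N. (2022), `A simple convergence proof of Adam and Adagrad', \emph{Transactions on Machine Learning Research}.

Demetrescu, M., Georgiev, I., Rodrigues, P. M. M. and Taylor, A. M. R. (2023), `Extensions to IVX methods of inference for return predictability', \emph{Journal of Econometrics} \textbf{237}.

Fan, J., Liao, Y. and Yao, J. (2015), `Power enhancement in high-dimensional cross-sectional tests', \emph{Econometrica} \textbf{83}, 1497--1541.

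Freedman, D. A. (1975), `On tail probabilities for martingales', \emph{Annals of Probability} \textbf{3}, 100--118.

Hall, P. and Heyde, C. C. (1980), \emph{Martingale Limit Theory and Its Application}, Academic Press.

Hansen, B. E. (1995), `Regression with nonstationary volatility', \emph{Econometrica} \textbf{63}, 1113--1132.

Ibragimov, R., Kim, J. and Skrobotov, A. (2024), `New robust inference for predictive regressions', \emph{Econometric Theory} \textbf{40}; arXiv:2006.01191.

Ibragimov, R., Kim, J. and Skrobotov, A. (2025), `Robust Cauchy-based methods for predictive regressions', arXiv:2511.09249.

Kasparis, I. (2026), `Conventional inference under nonstationary heavy tailed fractional processes \& arrays', arXiv:2610.25237.

Khamaru, K., Deshpande, Y., Lattimore, T., Mackey, L. and Wainwright, M. J. (2021), `Near-optimal inference in adaptive linear regression', arXiv:2107.02266.

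Kostakis, A., Magdalinos, T. and Stamatogiannis, M. P. (2015), `Robust econometric inference for stock return predictability', \emph{Review of Financial Studies} \textbf{28}, 1506--1553.

Kurtz, T. G. and Protter, P. (1991), `Weak limit theorems for stochastic integrals and stochastic differential equations', \emph{Annals of Probability} \textbf{19}, 1035--1070.

Lai, T. L. and Wei, C. Z. (1982), `Least squares estimates in stochastic regression models with applications to identification and control of dynamic systems', \emph{Annals of Statistics} \textbf{10}, 154--166.

Liu, X. and Gauthier, M. (2025), `A central limit theorem and its application to the limiting distribution of volatility target index', arXiv:2503.16878.

Liu, X. and Gauthier, M. (2026), `Structural limit of volatility target under stochastic volatility and discrete corrections', arXiv:2610.03280.

Magdalinos, T. and Petrova, K. (2025), `Uniform inference with general autoregressive processes', Federal Reserve Bank of New York Staff Report 1151.

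McLeish, D. L. (1974), `Dependent central limit theorems and invariance principles', \emph{Annals of Probability} \textbf{2}, 620--628.

Puri, P. S. and Rubin, H. (1970), `A characterization based on the absolute difference of two i.i.d.\ random variables', \emph{Annals of Mathematical Statistics} \textbf{41}, 2113--2122.

Serfling, R. J. (1970), `Moment inequalities for the maximum cumulative sum', \emph{Annals of Mathematical Statistics} \textbf{41}, 1227--1234.

So, B. S. and Shin, D. W. (1999), `Cauchy estimators for autoregressive processes with applications to unit root tests and confidence intervals', \emph{Econometric Theory} \textbf{15}, 165--176.

Stambaugh, R. F. (1999), `Predictive regressions', \emph{Journal of Financial Economics} \textbf{54}, 375--421.

Ying, M., Khamaru, K. and Zhang, C.-H. (2023), `Adaptive linear estimating equations', \emph{Advances in Neural Information Processing Systems} \textbf{36}; arXiv:2307.07320.

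\endgroup

\end{document}
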